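# One determinant, two bases: a short proof of the formula for Hankel determinants of linear combinations of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula going back to Christoffel and to Brézin and Hikami expresses the Hankel determinant of a linear combination of $d+1$ consecutive moments as a $d\times d$ determinant of orthogonal polynomials. Krattenthaler has presented four proofs of it. We give a shorter one: after denominators are cleared, the two sides are the same determinant, written in two bases in which it has a zero block. The argument works over any commutative ring and handles repeated roots without limits.

## 1. The theorem and its known proofs

Let $K$ be a field, and let $L\colon K[u]\to K$ be a linear functional with moments $\mu_m=L(u^m)$. Let $p_0,p_1,\dots$ be monic polynomials with $\deg p_m=m$ and
$$L(p_kp_m)=\omega_m\delta_{k,m},\qquad \omega_m\ne0 .$$
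Let $x_1,\dots,x_d$ be variables, which $L$ treats as scalars. For a polynomial $f(u)$ put
$$H_n(f)=\det_{0\le i,j\le n-1}\big(L(u^{i+j}f)\big).$$
Thus $H_n(1)=\det(\mu_{i+j})$. Empty determinants and empty products equal $1$.

**Theorem 1.** *Let $n,d\ge0$ and $q(u)=\prod_{\ell=1}^d(u+x_\ell)$. Then $H_n(1)\neq0$ and*
$$\frac{H_n(q)}{H_n(1)}=(-1)^{nd}\,\frac{\det_{1\le i,j\le d}\big(p_{n+i-1}(-x_j)\big)}{\prod_{1\le i<j\le d}(x_i-x_j)} .\tag{1}$$

This is the main theorem of Krattenthaler [6, Theorem 1]. There $K$ has characteristic zero, and $L(u^{i+j}q)$ is written umbrally as $\mu^{i+j}\prod_\ell(x_\ell+\mu)$.

**Previous proofs.** Christoffel [4] obtained the formula for Legendre polynomials. Brézin and Hikami [2] obtained the general formula in the language of random matrices. The paper [6] recounts the history and presents four proofs.

| Proof | What it uses |
|---|---|
| Krattenthaler [6, §3] | Induction on $d$, Jacobi's condensation identity (twice), an auxiliary identity for Hankel determinants, and the case $d=1$ from the literature |
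| Lascoux [8], Baik–Deift–Strahov [1]; see [6, §4] | Two constructions of the orthogonal polynomials of a modified functional, their uniqueness, and a separate computation of the proportionality constant |
| Elouafi [5], completed in [6, §5] | A confluent limit of the right side, a proof that both sides have the same zeros over extension fields, and a comparison of leading terms |
| Brézin–Hikami [2]; see [6, §6] | Heine's $n$-fold integral formula (twice), a Vandermonde determinant of order $n+d$, and orthogonality applied term by term under the integral |

Special cases have further proofs. Leclerc [9] derived the Wronskian case, in which all $x_\ell$ coincide, from an identity between minors. Tyson [12] proved the case $q=u^d$, conjectured by Cigler, by an induction using Cramer's rule.

The formula remains in active use. Chern and Shi [3] apply it with repeated roots, quoting [6]. Yu [13, Lemmas 3.3 and 3.4] proves an instance for Motzkin paths directly. That proof first establishes the duality between the Plücker coordinates of a subspace and of its annihilator, and then applies it to residue classes of polynomials. Sun [10, §5] uses monic bases of quotient rings and division with remainder for related Hankel determinants.

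**What is new.** The identity is known. The contribution is the proof in Section 2, which to my knowledge is new. It uses only row operations, block triangular determinants and the Vandermonde determinant. It needs no induction, multiple integral, limit, uniqueness theorem or identity between minors, and it leaves no constant to be determined.

Section 2 is the entire proof. Section 3 records what else the same computation gives, and I claim no priority for the statements there. In particular, I have seen [10] and [13] only in excerpts, and they may overlap with that section.

## 2. The proof

Since $u^j$ is a linear combination of $p_0,\dots,p_j$, orthogonality gives
$$L(u^jp_m)=0\qquad\text{for }j<m.\tag{2}$$

To a polynomial $f(u)$ attach the row vector of length $n+d$
$$\rho(f)=\big(\,L(f),\,L(uf),\,\dots,\,L(u^{n-1}f)\ \big|\ f(-x_1),\,\dots,\,f(-x_d)\,\big).$$
Take monic polynomials $f_0,\dots,f_{n+d-1}$ with $\deg f_m=m$, and let $D$ be the determinant with rows $\rho(f_0),\dots,\rho(f_{n+d-1})$.

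*The value of $D$ does not depend on the choice of the $f_m$.* Indeed, $\rho$ is linear, so $\rho(f_m)$ is $\rho(u^m)$ plus a linear combination of $\rho(1),\dots,\rho(u^{m-1})$. We make two choices.

**First choice:** $1,u,\dots,u^{n-1},\ p_n,p_{n+1},\dots,p_{n+d-1}$. By (2), the lower left block vanishes:
$$D=\det\begin{pmatrix}\big(\mu_{i+j}\big)_{0\le i,j\le n-1}&*\\[3pt] 0&\big(p_{n+i-1}(-x_j)\big)_{1\le i,j\le d}\end{pmatrix}=H_n(1)\,\det_{1\le i,j\le d}\big(p_{n+i-1}(-x_j)\big).$$

**Second choice:** $1,u,\dots,u^{d-1},\ q,uq,\dots,u^{n-1}q$. Since $q(-x_j)=0$, the lower right block vanishes:
$$D=\det\begin{pmatrix}*&\big((-x_j)^{i-1}\big)_{1\le i,j\le d}\\[3pt] \big(L(u^{i+j}q)\big)_{0\le i,j\le n-1}&0\end{pmatrix}=(-1)^{nd}\,H_n(q)\prod_{1\le i<j\le d}(x_i-x_j).$$
The sign comes from moving the last $n$ rows past the first $d$, and the product is the Vandermonde determinant.

Equating the two values of $D$ gives (1) with denominators cleared. Finally, the same row operations show that $H_n(1)=\det_{0\le i,j\le n-1}\big(L(u^jp_i)\big)$. By (2) this matrix is triangular with diagonal entries $L(u^ip_i)=L(p_i^2)=\omega_i$. Hence $H_n(1)\ne0$, and we may divide. $\qquad\blacksquare$

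**Example.** For $n=1$ and $d=2$, the proof is the equality
$$\begin{vmatrix}\mu_0&1&1\\0&p_1(-x_1)&p_1(-x_2)\\0&p_2(-x_1)&p_2(-x_2)\end{vmatrix}
=\begin{vmatrix}\mu_0&1&1\\ \mu_1&-x_1&-x_2\\ \mu_2&x_1^2&x_2^2\end{vmatrix}
=\begin{vmatrix}\mu_0&1&1\\ \mu_1&-x_1&-x_2\\ L(q)&0&0\end{vmatrix}.$$

**Origin of the ideas.** For $d=1$, $D$ is the classical bordered moment determinant representing $p_n$; see [11, §2.2] and [6, Lemma 4]. Replacing monomials by monic polynomials in a determinant is a standard device, which Brézin and Hikami apply to the Vandermonde determinant inside their integral. Playing orthogonality against divisibility by $q$ is the idea behind Christoffel's theorem and Elouafi's argument. In effect, Elouafi asks in two ways whether $\rho$ has a kernel on polynomials of degree less than $n+d$. Computing the determinant of $\rho$ instead yields the identity at once, constant included.

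## 3. What else the computation gives

In this section $R$ is any commutative ring, $L\colon R[u]\to R$ is $R$-linear, and the $p_m\in R[u]$ are monic of degree $m$ and satisfy (2). No determinant is assumed to be nonzero.

**Proposition 2.** *Let $q\in R[u]$ be monic of degree $d$, and let $\lambda_1,\dots,\lambda_d\colon R[u]\to R$ be linear functionals that vanish on all multiples of $q$. Put $V=\det_{1\le i,j\le d}\big(\lambda_j(u^{i-1})\big)$. Then*
$$V\,H_n(q)=(-1)^{nd}\,H_n(1)\,\det_{1\le i,j\le d}\big(\lambda_j(p_{n+i-1})\big).\tag{3}$$

*Proof.* In the definition of $\rho$, replace $f(-x_j)$ by $\lambda_j(f)$. The first choice gives $D=H_n(1)\det\big(\lambda_j(p_{n+i-1})\big)$. The second gives $D=(-1)^{nd}H_n(q)\,V$. $\ \blacksquare$

### A formula without roots

Let $\lambda_j(f)$ be the coefficient of $u^{j-1}$ in the remainder of $f$ modulo $q$. Then $V=1$, and (3) becomes
$$H_n(q)=(-1)^{nd}\,H_n(1)\,\det_{0\le i,j\le d-1}\big([u^j]\,(p_{n+i}\bmod q)\big).$$
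This requires no factorization of $q$. For $q=u^d$ it is the identity proved in [12].

### Repeated roots

Let $q=\prod_{a=1}^e(u+y_a)^{m_a}$ with $y_a\in R$ and $\sum_a m_a=d$. Order the pairs $(a,k)$ with $0\le k<m_a$ lexicographically. Let $\lambda_{a,k}(f)$ be the coefficient of $(u+y_a)^k$ in the expansion of $f$ in powers of $u+y_a$. Over a field of characteristic zero this is $f^{(k)}(-y_a)/k!$. These functionals vanish on multiples of $q$.

To compute $V$, replace $1,u,\dots,u^{d-1}$ by the polynomials
$$g_{a,k}=(u+y_a)^k\prod_{b<a}(u+y_b)^{m_b},$$
which are monic of degrees $0,1,\dots,d-1$. If $(b,l)$ precedes $(a,k)$, then $(u+y_b)^{l+1}$ divides $g_{a,k}$, so $\lambda_{b,l}(g_{a,k})=0$. The matrix is therefore triangular, with diagonal entries
$$\lambda_{a,k}(g_{a,k})=\prod_{b<a}(y_b-y_a)^{m_b}.$$
Hence (3) reads
$$H_n(q)\prod_{1\le b<a\le e}(y_b-y_a)^{m_am_b}=(-1)^{nd}\,H_n(1)\,\det\big(\lambda_{a,k}(p_{n+i-1})\big)_{i,\,(a,k)} .$$
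This is the confluent formula that [6, Proposition 5] derives from Theorem 1 by a limit.

When all $m_a=1$, this computation of $V$ also proves the Vandermonde evaluation used in Section 2.

### Rational modifications

The same device can be applied to the columns. Let $r\in R[u]$ be monic of degree $k\le n$. Let $M\colon R[u]\to R$ be a linear functional with $M(rf)=L(f)$ for all $f$, so that $M$ plays the role of $L/r$.

**Proposition 3.** *With $q$, $\lambda_j$ and $V$ as in Proposition 2,*
$$V\det_{0\le i,j\le n-1}\big(M(u^{i+j}q)\big)=(-1)^{nd+k(n-k)}\,H_{n-k}(1)\,\det B,$$
*where $B$ is the square matrix of order $k+d$ with rows*
$$\big(M(p_m),\dots,M(u^{k-1}p_m),\ \lambda_1(p_m),\dots,\lambda_d(p_m)\big),\qquad m=n-k,\dots,n+d-1.$$

*Proof.* Define $D$ using the rows
$$\rho(f)=\big(M(h_0f),\dots,M(h_{n-1}f)\ \big|\ \lambda_1(f),\dots,\lambda_d(f)\big),$$
where $h_j$ is monic of degree $j$. By row and column operations, $D$ depends on neither the $f_m$ nor the $h_j$.

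With $h_j=u^j$, the second choice of Section 2 gives $D=(-1)^{nd}\,V\det\big(M(u^{i+j}q)\big)$.

Now take
$$(h_j)=(1,\dots,u^{k-1},\ r,\dots,u^{n-k-1}r),\qquad (f_m)=(1,\dots,u^{n-k-1},\ p_{n-k},\dots,p_{n+d-1}).$$
The column belonging to $u^jr$ has entries $L(u^jf_m)$. Moving these $n-k$ columns to the front costs the sign $(-1)^{k(n-k)}$. By (2), the resulting matrix is block triangular, with diagonal blocks $(\mu_{i+j})_{0\le i,j\le n-k-1}$ and $B$. Thus $D=(-1)^{k(n-k)}H_{n-k}(1)\det B$. $\ \blacksquare$

Suppose that $M(f)=\int f\,d\mu/r$, where $r$ has simple zeros off the support of the measure $\mu$. Partial fractions then express the first $k$ columns of $B$ through Cauchy transforms of the $p_m$. Identities of this type appear in that form in [1] and [7].
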